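\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\title{An Exact Formula for the Number of\\ Binary Phylogenetic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the binary phylogenetic networks with $n$ leaves and $k$
reticulations exactly, for all $n$ and $k$, with labelled or unlabelled
leaves. Exact formulas for labelled leaves were previously known for
$k\le5$. The count comes from the sum over acyclic graphs which
Gammelgaard attaches to a K\"ahler potential.
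\end{abstract}

\section{Introduction}

The enumeration of evolutionary trees is classical. There are $(2n-3)!!$
rooted binary trees with $n$ labelled leaves, and trees with unlabelled
leaves are counted by a functional equation studied by Otter
\cite{Otter}. To describe hybridization and recombination, one lets
lineages merge as well as split. The resulting acyclic graphs are called
phylogenetic networks \cite{HRS}, and the points where lineages merge are
called reticulations. The basic counting problem of the subject asks for
the number $P_{n,k}$ of binary networks with $n$ labelled leaves and $k$
reticulations.

McDiarmid, Semple and Welsh \cite{MSW} found the order of growth of the
logarithm of the number of networks on a given set of vertices, and Yu and
Zhang \cite{YZ1} found the asymptotics of $P_{n,k}$ for $k=o(\sqrt n)$.
Exact formulas have come one value of $k$ at a time. The case $k=1$ is due
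to Zhang \cite{Zhang}. Two and three reticulations were treated by
Mansouri \cite{Mansouri} and in \cite{YFY}, and four by Yu and Zhang
\cite{YZ2}. The strongest result known to us is that of Batle
\cite{Batle}. He weights networks according to their automorphism groups,
obtains the exact counts for $k=4$ and $k=5$, and leaves $k\ge6$ open.

There are two difficulties. The absence of cycles is a global condition,
so networks do not decompose as trees do. Moreover, a network may have
automorphisms which fix every leaf, and such networks become more varied
as $k$ grows.

Our starting point is a result from deformation quantization. Gammelgaard
\cite{Gam} showed that a star product with separation of variables on a
K\"ahler manifold is a sum over acyclic graphs. Each graph is weighted by
derivatives of the K\"ahler potential and divided by the order of its
automorphism group. We use this in the opposite direction, and evaluate a
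sum over acyclic graphs by studying its potential. The quotient of a
network by an automorphism is again an acyclic graph, and we show that all
these quotients, with the weights required by Burnside's lemma, come from
a single potential. Up to pluriharmonic terms, this potential depends only
on the real parts of the coordinates. The sum can then be evaluated in
closed form, and no classification of symmetric networks is needed.

To state the result, let $x_0,x_1,\dots$ be variables with derivatives
$\partial_0,\partial_1,\dots$, let $s$ be a formal parameter, and write
$s_j=s^{2^j}$. Put
\begin{equation}\label{eq:U}
U=\sum_{j\ge0}\frac1{2^j}\Big(s_j\frac{x_j^3}{6}+s_j\frac{x_jx_{j+1}}{2}
-s_j^2\frac{x_j^2}{2}\Big),\qquad
\Delta=\frac12\sum_{j\ge0}2^j\partial_j^2,\qquad
M=e^{-\Delta}\big(e^{-U}\big).
\end{equation}
Then $M=1+O(s)$ is a power series in $s$ with polynomial coefficients. It
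is obtained from $e^{-U}$ by replacing powers with Hermite polynomials.
Let $\E f=(e^\Delta f)(0)$. This is the expectation, taken coefficientwise
in $s$, when the $x_j$ are independent centred Gaussian variables of
variance $2^j$.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $k\ge0$, with $(n,k)\ne(1,0)$. The number of binary
phylogenetic networks with $n$ labelled leaves and $k$ reticulations is
\[
P_{n,k}=-\big[s^{n+2k-1}\big]\ \E\big(M\,\partial_0^{\,n+1}\log M\big).
\]
The number of such networks with unlabelled leaves is
\[
\widetilde P_{n,k}=-\big[s^{n+2k-1}z^n\big]\
\E\Big(M(x)\,(\partial_0\log M)(x_0+z,\ x_1+z^2,\ x_2+z^4,\dots)\Big).
\]
\end{theorem}

For fixed $k$, this turns into a closed expression in $n$ of the kind
found in the papers above, with coefficients that can be computed in
quasi-polynomial time.

\begin{theorem}\label{thm:closed}
For all $n,k\ge1$, we have
\[
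P_{n,k}=\sum_{d=1-k}^{4k-1}c_{k,d}\;d(d+2)(d+4)\cdots(d+2n-2),
\]
where the rational numbers $c_{k,d}$ are given by
\eqref{eq:recj}, \eqref{eq:rec0} and \eqref{eq:Fk} below. They can be
computed with $k^{O(\log k)}$ arithmetic operations.
\end{theorem}

Several ingredients of the proof have a history. Inclusion and exclusion
over the sources of an acyclic graph goes back to Robinson \cite{Robinson},
who combined it with Burnside's lemma; see also Stanley \cite{Stanley}.
Karabegov \cite{Kar} expressed Gammelgaard's formula through the inverse of
an operator on a formal Fock space, and Proposition~\ref{prop:inverse} is
a version of that statement. The use of one variable for each orbit length
follows Read \cite{Read} and Getzler and Kapranov \cite{GK}. Reciprocals
of Airy integrals, of which $1/M$ is an analogue in many variables, occur
in the study of random digraphs in \cite{DPRRW}.

In section~\ref{sec:networks}, we define networks and their cycle index.
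Section~\ref{sec:graphs} introduces the sum over acyclic graphs, and
section~\ref{sec:quotients} identifies the cycle index with such a sum. We
invert the sum in section~\ref{sec:fusion} by fusing graphs, and we prove
Theorem~\ref{thm:main} in section~\ref{sec:formula}.
Theorem~\ref{thm:closed} is proved in section~\ref{sec:fixed}, where the
case $k=6$ is also written out. The last section treats classes of networks
defined by local rules. The proofs do not depend on any of the results
cited above.

\section{Networks and Their Symmetries}\label{sec:networks}

All graphs are finite and directed, and a graph is \emph{acyclic} if it has
no directed cycles or loops. An isomorphism consists of a bijection of
vertices and a bijection of edges which respect heads and tails. A vertex
has \emph{type} $(p,q)$ if it has $p$ incoming and $q$ outgoing edges.

\begin{definition}
A binary phylogenetic network, or simply a network, is an acyclic graph
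without parallel edges which has one root, of type $(0,1)$, and whose other
vertices are leaves, of type $(1,0)$, tree vertices, of type $(1,2)$, and
reticulations, of type $(2,1)$.
\end{definition}

Thus $\widetilde P_{n,k}$ is the number of isomorphism classes of networks
with $n$ leaves and $k$ reticulations, and $P_{n,k}$ is the number of
classes when the leaves are numbered $1,\dots,n$. Counting heads and tails
of edges shows that there are $n+k-1$ tree vertices.

In a \emph{generalized network}, we also allow parallel edges and vertices
of type $(1,1)$, which we call \emph{beads}. The \emph{size} $|N|$ is the
number of tree vertices and reticulations plus twice the number of beads.
For a network, $|N|=n+2k-1$. There are finitely many generalized networks
of each size.

Let $\sigma$ be an automorphism of a generalized network, and let $v$ be a
vertex whose orbit has length $d$. Then $\sigma^d$ permutes the incoming
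edges of $v$, and also the outgoing ones. An edge which is alone on its
side of $v$ has an orbit of length $d$. For two edges on the same side,
there are two possibilities. Either $\sigma^d$ fixes both, and they lie in
two different orbits of length $d$, or $\sigma^d$ exchanges them, and they
lie in one orbit of length $2d$. The root is fixed, and every vertex can be
reached from it, so all orbit lengths are powers of two.

Write $x^\sigma=\prod_jx_j^{m_j}$, where $m_j$ is the number of orbits of
leaves of length $2^j$. The \emph{cycle index} is the element
\[
Z=\sum_N\frac{s^{|N|}}{|\Aut(N)|}\sum_{\sigma\in\Aut(N)}x^\sigma
\]
of the ring $R=\Q[x_0,x_1,\dots][[s]]$, where $N$ runs through the
isomorphism classes of networks. If $\Aut(N)$ induces the permutation group
$H$ on the leaves, then $N$ has $n!/|H|$ inequivalent numberings of its
leaves, and $1/|H|$ is the proportion of automorphisms fixing every leaf.
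Consequently,
\begin{equation}\label{eq:extract}
P_{n,k}=[s^{n+2k-1}]\,(\partial_0^nZ)(0),\qquad
\widetilde P_{n,k}=[s^{n+2k-1}z^n]\,Z(z,z^2,z^4,\dots).
\end{equation}

We shall often use the orbit-stabilizer theorem in the following form. If
a finite group $K$ acts on a set $X$, and $\varphi$ is an invariant function
of finite support, then
\begin{equation}\label{eq:orbit}
\frac1{|K|}\sum_{\xi\in X}\varphi(\xi)
=\sum_{[\xi]\in X/K}\frac{\varphi(\xi)}{|K_\xi|}.
\end{equation}
Its first use is to remove the condition on parallel edges.

\begin{proposition}\label{prop:beads}
If $b(\sigma)$ denotes the number of orbits of beads, then
\[
Z=\sum_{(N,\sigma)}\frac{(-1)^{b(\sigma)}s^{|N|}x^\sigma}{|\Aut(N,\sigma)|}.
\]
The sum is over isomorphism classes of generalized networks equipped with
an automorphism, and $\Aut(N,\sigma)$ is the centralizer of $\sigma$ in
$\Aut(N)$.
\end{proposition}

\begin{proof}
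A pair of parallel edges runs from a tree vertex to a reticulation, and
different pairs have no vertex in common. Let $N$ be a generalized network
without beads, and let $\sigma\in\Aut(N)$. The sum of $(-1)^{|S/\sigma|}$
over all $\sigma$-invariant sets $S$ of parallel pairs is $1$ if $N$ is a
network and $0$ otherwise. Inserting this sum, and applying
\eqref{eq:orbit} to the choice of $S$, we get
\[
Z=\sum_{(N,S)}\frac{s^{|N|}}{|\Aut(N,S)|}
\sum_{\sigma\in\Aut(N,S)}(-1)^{|S/\sigma|}x^\sigma .
\]
Contract each pair in $S$, together with its two end points, to a bead.
This is a bijection from the isomorphism classes of pairs $(N,S)$ to the
isomorphism classes of generalized networks $N'$, and it preserves size.
The homomorphism $\Aut(N,S)\to\Aut(N')$ is surjective, and the summand
depends only on the image of $\sigma$. We may therefore average over
$\Aut(N')$ instead. Now apply \eqref{eq:orbit} to the action of $\Aut(N')$
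on itself by conjugation.
\end{proof}

\section{Graphs and Partition Functions}\label{sec:graphs}

Let $\mathcal G$ be the set of isomorphism classes of acyclic graphs,
possibly with parallel edges, whose vertices are divided into one
\emph{source}, some \emph{leaves} and some \emph{internal} vertices. The
source has no incoming edges, and each leaf has type $(1,0)$. Isomorphisms
respect this division, but they may permute the leaves.

Fix a series $V\in s\,\Q[x_0,y_0,x_1,y_1,\dots][[s]]$, and let $f\in R$. A
\emph{labelling} $l$ of $G\in\mathcal G$ assigns an integer $j\ge0$ to each
edge. At a vertex, let $\alpha$ and $\beta$ be the multi-indices which
count the labels of the incoming and outgoing edges, respectively. We
define $\Lambda_G^l(f)$ as the product of the following factors:
\begin{center}
\begin{tabular}{ll}
$2^j$ & for each edge with label $j$,\\
$(\partial^\beta f)(0)$ & for the source,\\
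$(\partial_x^\beta\partial_y^\alpha V)(0,0)$ & for each internal vertex,\\
$2^{-j}x_j$ & for each leaf whose edge has label $j$.
\end{tabular}
\end{center}
The \emph{partition function} of $G$ is $\Gamma_G(f)=\sum_l\Lambda^l_G(f)$,
and we set
\begin{equation}\label{eq:A}
A(f)=\sum_{G\in\mathcal G}\frac{\Gamma_G(f)}{|\Aut(G)|}
=\sum_{(G,l)}\frac{\Lambda_G^l(f)}{|\Aut(G,l)|}.
\end{equation}
The second sum is over isomorphism classes of labelled graphs. Every
internal vertex contributes a positive power of $s$, and the coefficients
of $f$ and $V$ are polynomials. Hence only finitely many labelled graphs
contribute to each power of $s$, and $A$ is a $\Q[[s]]$-linear operator on
$R$.

Apart from the treatment of the formal parameter, this is the sum of
\cite{Gam}, evaluated at the origin, for the potential
\[
\Phi(x,y)=\sum_j2^{-j}x_jy_j-V(x,y).
\]
The $y_j$ play the part of holomorphic coordinates and the $x_j$ of their
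conjugates. The factors $2^j$ form the inverse metric, and our leaves take
the place of the second external vertex of \cite{Gam}.

\section{Quotients of Networks}\label{sec:quotients}

The series which counts networks is
\begin{equation}\label{eq:V}
V=\sum_{j\ge0}\frac1{2^j}\Big(s_j\,y_j\frac{x_j^2+x_{j+1}}2
+s_j\,x_j\frac{y_j^2+y_{j+1}}2-s_j^2\,x_jy_j\Big).
\end{equation}

\begin{proposition}\label{prop:quotient}
For the series \eqref{eq:V}, we have $Z=A(x_0)$.
\end{proposition}

\begin{proof}
Let $\sigma$ be an automorphism of a generalized network $N$. The orbits
of vertices and edges form a graph $G=N/\sigma$. It is acyclic, since a
cycle in $G$ would lift to an infinite directed walk in $N$. We take the
root as source and the orbits of leaves as leaves, and we give an orbit of
$2^j$ edges the label $j$. By section~\ref{sec:networks}, any other orbit
of $2^j$ vertices is described by one of the following rows.
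\begin{center}
\begin{tabular}{lllr}
orbit of & incoming labels & outgoing labels & derivative of $V$\\ \hline
tree vertices & $j$ & $j,j$ & $s_j/2^j$\\
tree vertices & $j$ & $j+1$ & $s_j/2^{j+1}$\\
reticulations & $j,j$ & $j$ & $s_j/2^j$\\
reticulations & $j+1$ & $j$ & $s_j/2^{j+1}$\\
beads & $j$ & $j$ & $-s_j^2/2^j$
\end{tabular}
\end{center}
The last column lists all non-zero derivatives of $V$ at the origin. Thus
$\Lambda_G^l(x_0)\ne0$ exactly when the source has a single edge, with
label $0$, and all internal vertices occur in the table.

Fix such a labelled graph $(G,l)$. We count the pairs $(N,\sigma)$ with
this quotient, using a construction familiar from voltage graphs
\cite{GT}. Put $d(e)=2^{l(e)}$ for an edge $e$. For a vertex $v$, let $d(v)$
be the least value of $d(e)$ among the edges at $v$. These must be the
orbit lengths, so we may take
\[
\{(v,i):i\in\Z/d(v)\}\qquad\text{and}\qquad\{(e,i):i\in\Z/d(e)\}
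\]
as the vertices and edges of $N$, with $\sigma$ adding one to $i$. It
remains to choose equivariant head and tail maps. This amounts to choosing
an element $\gamma(e,v)\in\Z/d(v)$ for each edge $e$ and each of its two end
points $v$, and attaching $(e,i)$ to $(v,i+\gamma(e,v))$. There are
$\prod_vd(v)^{\deg v}$ choices of $\gamma$.

Every choice gives a generalized network $N_\gamma$. Indeed, the vertex
$(v,i)$ meets $d(e)/d(v)$ edges over each edge $e$ at $v$, so it has the
right type. Moreover, a cycle in $N_\gamma$ would project to a closed
directed walk in $G$.

Let $K$ be the group of permutations of the two displayed sets which commute
with $\sigma$ and induce an automorphism of $(G,l)$. Its order is
$|\Aut(G,l)|\prod_vd(v)\prod_ed(e)$. It acts on the choices of $\gamma$ by
transporting the head and tail maps. The isomorphisms from
$(N_\gamma,\sigma)$ to $(N_{\gamma'},\sigma)$ are precisely the elements of
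$K$ which take $\gamma$ to $\gamma'$. Therefore \eqref{eq:orbit} gives
\begin{align*}
\sum_{N/\sigma\,\cong\,(G,l)}\frac1{|\Aut(N,\sigma)|}
&=\frac{\prod_vd(v)^{\deg v-1}}{|\Aut(G,l)|\prod_ed(e)}\\
&=\frac1{|\Aut(G,l)|}\prod_ed(e)\,
\prod_v\frac{d(v)^{\deg v-1}}{\prod_{e\ni v}d(e)},
\end{align*}
where the last step uses that each edge has two end points.

The factor belonging to $v$ is $1$ at the source and $2^{-j}$ at a leaf
with label $j$. In the five rows of the table, it is $2^{-j}$, $2^{-j-1}$,
$2^{-j}$, $2^{-j-1}$ and $2^{-j}$. The weight
$(-1)^{b(\sigma)}s^{|N|}x^\sigma$ supplies a factor $x_j$ for each orbit of
leaves, $s_j$ for each orbit of tree vertices or reticulations, and
$-s_j^2$ for each orbit of beads. So the pairs with quotient $(G,l)$
contribute $\Lambda^l_G(x_0)/|\Aut(G,l)|$ to the sum in
Proposition~\ref{prop:beads}. Summing over $(G,l)$ finishes the proof.
\end{proof}

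\begin{example}
Three labelled graphs contribute to the coefficient of $s^2x_0$ in
$A(x_0)$. The first has a pair of parallel edges with label $0$. It has two
automorphisms and contributes $\frac12$. The second is a path with labels
$0,1,0$. It is the quotient of the first by the exchange of the parallel
edges, and it contributes $\frac12\cdot2\cdot\frac12$. The third has a
single bead and contributes $-1$. The total is $P_{1,1}=0$.
\end{example}

\section{Inversion of the Graph Sum}\label{sec:fusion}

In this section, $V$ is again arbitrary. Put $D_j=2^j\partial_j$. For a
series $W(x,y)$, let $\no{W}$ be the operator on $R$ obtained by replacing
each monomial $x^\beta y^\alpha$ with $x^\beta D^\alpha$. The operator
\[
T=\no{e^{-V}}
\]
is the identity modulo $s$, so it is invertible. As in the proof of
associativity in \cite{Gam}, we compute a composition by fusing one graph
into an external vertex of another.

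\begin{proposition}\label{prop:inverse}
We have $A=T^{-1}$.
\end{proposition}

\begin{proof}
Give the source the number $0$, and number the internal vertices
$1,\dots,r$. A numbered graph is determined by the number $a_{pq}$ of edges
from $p$ to $q$, for $0\le p\le r$ and $1\le q\le r$, and the number
$\ell_p$ of leaves attached to $p$. It has $\prod a_{pq}!\prod\ell_p!$
automorphisms preserving the numbering.

Take a copy $x^p,y^p$ of the variables for each $p$, and let
\[
L_{pq}=\sum_j2^j\frac{\partial^2}{\partial x^p_j\,\partial y^q_j}.
\]
We apply \eqref{eq:orbit} to the numberings, and we sum over the $\ell_p$ by
Taylor's formula. Then \eqref{eq:A} becomes
\begin{equation}\label{eq:numbered}
A(f)=\sum_{r\ge0}\frac1{r!}\sum_{a\text{ acyclic}}
\bigg[\prod_{p,q}\frac{L_{pq}^{a_{pq}}}{a_{pq}!}\;
f(x^0)\prod_{q=1}^rV(x^q,y^q)\bigg]_{x^p=x,\ y^q=0}.
\end{equation}

Call an internal vertex \emph{initial} if all its incoming edges come from
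the source. If $r\ge1$, an initial vertex exists, because there are no
cycles. The sum of $(-1)^{|S|}$ over all sets $S$ of initial vertices is
then zero. If we insert this sum as a factor in \eqref{eq:numbered}, only
the term $r=0$ survives, and the result is $f$.

Now compute the same expression by first fixing $S$, with $|S|=i$. An
acyclic graph in which all vertices of $S$ are initial is given by three
independent choices: the edges from $0$ to $S$, the edges from $S\cup\{0\}$
to the remaining $r-i$ vertices, and an acyclic graph on those vertices.

Summing over the first choice gives $\prod_{q\in S}e^{L_{0q}}$. At $y^q=0$,
this turns the factors belonging to $S\cup\{0\}$ into
\begin{equation}\label{eq:fused}
\Big(\prod_{q\in S}V(x^q,D^0)\Big)f(x^0),
\end{equation}
where $D^0$ acts on $x^0$. Summing over the second choice gives
$\exp\big(\sum_{p\in S\cup\{0\}}L_{pq}\big)$ for each remaining vertex $q$.
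These operators differentiate \eqref{eq:fused} only along the diagonal,
where $x^q=x^0$ for all $q\in S$. By the chain rule, we may restrict to the
diagonal first and then apply $e^{L_{0q}}$ instead. The restriction of
\eqref{eq:fused} is $\no{V^i}f$.

In other words, $S\cup\{0\}$ fuses into a single source carrying the
function $\no{V^i}f$. There are $\binom ri$ choices of $S$, so
\eqref{eq:numbered} yields
\[
f=\sum_{i\ge0}\frac{(-1)^i}{i!}A\big(\no{V^i}f\big)=A(Tf).\qedhere
\]
\end{proof}

\section{Translation Invariance and the Closed Formula}\label{sec:formula}

We return to the series \eqref{eq:V}. Comparing it with \eqref{eq:U}, we
find that
\begin{equation}\label{eq:tube}
V(x,y)=U(x+y)-U(x)-U(y).
\end{equation}
So the formal K\"ahler metric of $\Phi$ depends only on $x+y$. The Bergman
kernel of a tube domain is classically found by taking a Laplace transform
and then a reciprocal. The following argument is an algebraic counterpart
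of that calculation.

Since $[\Delta,x_j]=D_j$, we have
\begin{equation}\label{eq:conj}
e^{\pm\Delta}\circ x_j\circ e^{\mp\Delta}=x_j\pm D_j .
\end{equation}
This gives the usual rule for Wick ordering,
\begin{equation}\label{eq:wick}
\no{f(x+y)}=e^\Delta\circ(e^{-\Delta}f)\circ e^{-\Delta}\qquad(f\in R),
\end{equation}
where the middle factor acts by multiplication. It suffices to check this
for the generating function $f=e^{\lambda\cdot x}$, with finitely many
formal variables $\lambda_j$. The right-hand side is then
$\exp(-\frac12\sum2^j\lambda_j^2)\,e^{\lambda\cdot(x+D)}$, which equals
$e^{\lambda\cdot x}e^{\lambda\cdot D}$ by the Baker--Campbell--Hausdorff
formula.

\begin{theorem}\label{thm:index}
The cycle index of binary phylogenetic networks is
\[
Z=e^{\Delta-U(D)}\big(x_0-\partial_0\log M\big).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:tube} and \eqref{eq:wick},
\[
T=e^{U(x)}\circ\no{e^{-U(x+y)}}\circ e^{U(D)}
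=e^{U(x)}\circ e^\Delta\circ M\circ e^{-\Delta}\circ e^{U(D)}.
\]
All five factors are invertible operators on $R$. Hence
Propositions~\ref{prop:quotient} and~\ref{prop:inverse} give
\[
Z=T^{-1}x_0=e^{-U(D)}e^{\Delta}\Big(\frac1M\,e^{-\Delta}\big(x_0e^{-U}\big)\Big).
\]
Finally, $e^{-\Delta}(x_0e^{-U})=x_0M-\partial_0M$ by \eqref{eq:conj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $f\in R$, the rule \eqref{eq:wick} shows that
\[
\E(Mf)=\big(\no{e^{-U(x+y)}}\,e^\Delta f\big)(0)
=\big(e^{\Delta-U(D)}f\big)(0).
\]
The operator $e^{\Delta-U(D)}$ commutes with translations. It fixes $x_0$,
because $U$ has no constant or linear terms. Thus
Theorem~\ref{thm:index} says that, for new variables $\xi_j$,
\[
Z(\xi)=\xi_0-\E\big(M(x)\,(\partial_0\log M)(x+\xi)\big).
\]
The term $\xi_0$ accounts for the case $(n,k)=(1,0)$. Both formulas now
follow from \eqref{eq:extract}.
\end{proof}

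\section{A Fixed Number of Reticulations}\label{sec:fixed}

We next replace the logarithm by a recursion. Put $r_j=x_j-D_j\log M$, so
that
\[
(x_j-D_j)M=r_jM,\qquad (x_j-D_j)^2M=(r_j^2-D_jr_j)M.
\]
Applying $e^{-\Delta}$ to the identity $D_je^{-U}=-(D_jU)e^{-U}$, and using
\eqref{eq:conj}, we get $D_jM=-(D_jU)(x-D)M$. Here
\[
D_jU=\tfrac12s_j(x_j^2+x_{j+1})+s_{j-1}x_{j-1}-s_j^2x_j,
\]
with the convention that terms with a negative index are zero. Division by
$M$ gives
\begin{equation}\label{eq:r}
r_j=x_j+\tfrac12s_j\big(r_j^2-D_jr_j+r_{j+1}\big)+s_{j-1}r_{j-1}-s_j^2r_j .
\end{equation}
On the right, the unknowns always come with a positive power of $s$. So
the $r_j$ are the $s$-adic limit of the iteration of \eqref{eq:r}, started
from zero.

To separate leaves from reticulations, we put
\[
t=s^2,\qquad t_j=t^{2^j},\qquad u_j=s_jx_j,\qquad\rho_j=s_jr_j,\qquad
\delta_j=\partial/\partial u_j .
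\]
This embeds $\Q[[t,u_0,u_1,\dots]]$ as a closed subring of $R$, and
$D_j=2^js_j\delta_j$. The system \eqref{eq:r} becomes
\begin{equation}\label{eq:rho}
\rho_j=u_j+\tfrac12\big(\rho_j^2+\rho_{j+1}\big)+t_{j-1}\rho_{j-1}
-t_j\rho_j-2^{j-1}t_j\,\delta_j\rho_j .
\end{equation}
At $t=0$, this is the classical equation for unlabelled binary trees.
Theorem~\ref{thm:index} now reads $sZ=e^B\rho_0$, where
\begin{equation}\label{eq:B}
B=\Delta-U(D)=\sum_{j\ge0}\Big(2^{j-1}(t_j+t_j^2)\,\delta_j^2
-\frac{4^j}6t_j^2\,\delta_j^3-2^jt_j^2\,\delta_j\delta_{j+1}\Big).
\end{equation}
In $sZ$, an automorphism of a network with $k$ reticulations contributes
the monomial $s^{n+2k}x^\sigma=t^ku^\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Define a grading by $\deg t=1$, $\deg u_0=0$ and $\deg u_j=2^{j-1}$ for
$j\ge1$. The iteration of \eqref{eq:rho} stays within $\Q[[t,u_0,u_1,\dots]]$.
It also preserves the property that, for $j\ge1$, all terms of $\rho_j$ have
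degree at least $2^{j-1}$. Hence the solution has both properties.

Let $\rho_{j,m}$ be the part of $\rho_j$ of degree $m$, and put
\[
z=u_0,\qquad w=(1-2z)^{-1/2},\qquad\text{so that}\qquad\delta_0w^d=d\,w^{d+2}.
\]
The series $\rho_{0,0}$ has no constant term and satisfies
$\rho_{0,0}=z+\frac12\rho_{0,0}^2$. Therefore $\rho_{0,0}=1-w^{-1}$. For
$m\ge1$ and $j\ge1$, the system \eqref{eq:rho} gives
\begin{align}
\rho_{j,m}&=[m=2^{j-1}]\,u_j+\frac12\sum_{i=1}^{m-1}\rho_{j,i}\rho_{j,m-i}
+\frac12\rho_{j+1,m}\notag\\
&\qquad+t_{j-1}\rho_{j-1,m-2^{j-1}}-t_j\rho_{j,m-2^j}
-2^{j-1}t_j\,\delta_j\rho_{j,m-2^{j-1}},\label{eq:recj}\\
\rho_{0,m}&=w\Big(\frac12\sum_{i=1}^{m-1}\rho_{0,i}\rho_{0,m-i}
+\frac12\rho_{1,m}-t\rho_{0,m-1}-\frac t2\,\delta_0\rho_{0,m-1}\Big).
\label{eq:rec0}
\end{align}
The square bracket is $1$ if its condition holds and $0$ otherwise. Since
$\rho_{j,m}=0$ when $2^{j-1}>m$, these equations determine all $\rho_{j,m}$,
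by increasing $m$ and, for each $m$, decreasing $j$.

Induction in the same order shows that $\rho_{j,m}$ is a polynomial in
$t,u_1,u_2,\dots$ and $w^{\pm1}$. For $m\ge1$, it also shows that the
exponents of $w$ lie in
\[
[-m,\,3m-3]\quad\text{if }j\ge1,\qquad\qquad[1-m,\,3m-1]\quad\text{if }j=0.
\]
Indeed, every term of \eqref{eq:recj} has its exponents in $[-m,3m-3]$, and
every term inside the parentheses of \eqref{eq:rec0} has its exponents in
$[-m,3m-2]$.

No term of $B$ lowers the degree, and every term contains a positive power
of $t$. Thus the identity $sZ=e^B\rho_0$ yields
\begin{equation}\label{eq:Fk}
F_k:=\sum_{n\ge1}P_{n,k}\frac{z^n}{n!}
=[t^k]\ \sum_{i=0}^k\sum_{m=0}^k\frac{B^i\rho_{0,m}}{i!}\,
\bigg|_{u_1=u_2=\dots=0}=:\sum_dc_{k,d}\,w^d .
\end{equation}
A term of $B$ which raises the degree by $h$ contains at most $2h$ factors
$\delta_0$, so it raises the exponent of $w$ by an amount between $0$ and
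$4h$. For $m\ge1$, the contribution of $\rho_{0,m}$ therefore has exponents
between $1-m$ and $3m-1+4(k-m)$. Since $k\ge1$, the term $\rho_{0,0}$ is
differentiated at least once, and it contributes exponents between $1$ and
$4k-1$. Hence $c_{k,d}=0$ unless $1-k\le d\le4k-1$. Differentiating
\eqref{eq:Fk} $n$ times at $z=0$ gives the formula in the theorem.

It remains to count operations. We may discard all terms of degree greater
than $k$. Then only $O(\log k)$ variables occur, and the exponent of each
lies in a range of length $O(k)$. So every polynomial in the calculation
has $k^{O(\log k)}$ terms. The equations \eqref{eq:recj}, \eqref{eq:rec0}
and \eqref{eq:Fk} call for $k^{O(1)}$ sums, products and derivatives of
such polynomials, and the bound follows.
\end{proof}

\begin{example}
For $k=1$, the recursion gives $\rho_{1,1}=u_1+t(1-w^{-1})$ and
$\rho_{0,1}=\frac12wu_1+\frac12t(1-w-w^2)$. Adding
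$\frac t2\delta_0^2\rho_{0,0}=\frac t2w^3$, we find
\[
F_1=\tfrac12(w^3-w^2-w+1).
\]
This is the known formula $P_{n,1}=n(2n-1)!!-2^{n-1}n!$. The next step gives
\[
F_2=\tfrac18\big(15w^7-16w^6-5w^5+4w^4+3w^3+w-4+2w^{-1}\big).
\]
For the first case which was open, one finds
\begin{align*}
1024\,F_6={}&305540235w^{23}-495452160w^{22}-14549535w^{21}+299335680w^{20}\\
&-32453850w^{19}-78901760w^{18}+6152000w^{17}+11167520w^{16}\\
&-81510w^{15}-757760w^{14}+157454w^{13}-156288w^{12}-51624w^{11}\\
&+36096w^{10}+48580w^9-28128w^8-8605w^7-128w^6+16889w^5\\
&-8704w^4-8502w^3+44836w-104192+104848w^{-1}\\
&-59520w^{-2}+21488w^{-3}-4032w^{-4}+672w^{-5}.
\end{align*}
The first values of $P_{n,k}$ are as follows.
\begin{center}
\begin{tabular}{c|rrrrrrr}
$n\backslash k$&0&1&2&3&4&5&6\\ \hline
1&1&0&1&9&109&1896&42360\\
2&1&2&18&225&3881&86453&2373048\\
3&3&21&279&4980&113424&3162549&104688747
\end{tabular}
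\end{center}
These evaluations were done without a computer, and none of the theorems
depends on them. As checks, $F_6$ vanishes at $z=0$ and gives integers for
$n\le5$.
\end{example}

\section{Other Classes of Networks}

The identity \eqref{eq:tube} was not used before
section~\ref{sec:formula}, and the earlier sections apply to any class of
networks defined by local rules.

Fix a finite set of colours containing $0$. Fix also two sets $\mathcal T$
and $\mathcal R$ of pairs $(a,bc)$, where $a$ is a colour and $bc$ is an
unordered pair of colours, possibly equal. A \emph{coloured network} is a
network with coloured edges, subject to three conditions. The edges at the
root and at the leaves have colour $0$. A tree vertex has incoming colour
$a$ and outgoing colours $bc$ with $(a,bc)\in\mathcal T$. A reticulation has
outgoing colour $a$ and incoming colours $bc$ with $(a,bc)\in\mathcal R$.

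For instance, a network is \emph{stack-free} if no edge joins two
reticulations. These networks correspond to
\[
\mathcal T=\{(0,00),(0,01),(0,11)\},\qquad\mathcal R=\{(0,11)\}.
\]
A network is \emph{tree-sibling} if every reticulation shares a parent with
a tree vertex or a leaf. These correspond to
\[
\mathcal T=\{(0,00),(0,01),(0,22)\},\qquad
\mathcal R=\{(0,11),(0,12),(2,11),(2,12)\}.
\]
In both cases, a network in the class has exactly one admissible
colouring, and other networks have none.

Take variables $x_{a,j}$ and $y_{a,j}$ for each colour $a$, and let
$D_{a,j}=2^j\partial/\partial x_{a,j}$. Put $h_j^{bc}(x)=x_{b,j}x_{c,j}$ for
$b\ne c$, and $h_j^{bb}(x)=\frac12(x_{b,j}^2+x_{b,j+1})$. Let $m_{aa'}$ be
the number of pairs $bc$ with $(a,bc)\in\mathcal T$ and
$(a',bc)\in\mathcal R$, and define
\[
V=\sum_{j\ge0}\frac1{2^j}\Big(s_j\!\sum_{(a,bc)\in\mathcal T}\!y_{a,j}h_j^{bc}(x)
+s_j\!\sum_{(a,bc)\in\mathcal R}\!x_{a,j}h_j^{bc}(y)
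-s_j^2\sum_{a,a'}m_{aa'}\,y_{a,j}x_{a',j}\Big).
\]

\begin{theorem}
The cycle index of coloured networks is obtained from
$(\no{e^{-V}})^{-1}x_{0,0}$ by setting $x_{0,j}=x_j$ and $x_{a,j}=0$ for
$a\ne0$. For fixed rules, the number of coloured networks with $n$ labelled
or unlabelled leaves and $k$ reticulations can be computed with
$(n+k)^{O(\log(n+k))}$ arithmetic operations.
\end{theorem}

\begin{proof}
In Proposition~\ref{prop:beads}, let each bead be marked with the colours
$bc$ of the contracted edges. In Proposition~\ref{prop:quotient}, an orbit
of edges is now labelled by its colour as well as its length. Two edges can
be exchanged only if their colours agree, which gives the two cases in the
definition of $h_j^{bc}$. The count of the choices of $\gamma$ is unchanged.
By \eqref{eq:orbit}, forgetting the mark on an orbit of beads produces the
factor $m_{aa'}$. Thus the cycle index is the part of $A(x_{0,0})$ in which
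all leaf edges have colour $0$. Proposition~\ref{prop:inverse} and its proof
hold for any set of labels, and the first claim follows.

For the second claim, we work modulo $s^{L+1}$, where $L=n+2k-1$. Give
$x_{a,j}$ and $y_{a,j}$ the weight $2^j$. In $e^{-V}$, the coefficient of
$s^i$ has weight at most $3i$. So all polynomials arising in
\[
T^{-1}x_{0,0}\equiv\sum_{i=0}^L(1-T)^ix_{0,0}\pmod{s^{L+1}}
\]
have weight at most $3L+1$. There are $L^{O(\log L)}$ monomials of such
weight, and the bound follows as in the proof of Theorem~\ref{thm:closed}.
\end{proof}

With a single colour, this also bounds the cost of computing
$\widetilde P_{n,k}$.

The logarithm in these exponents is the number of possible orbit lengths.
We do not know whether it can be removed, that is, whether $P_{n,k}$ can be
computed in time polynomial in $n+k$.

\end{document}
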